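\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\D}{|\nabla|}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\angles}[1]{\langle #1 \rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Infinite-energy M-K-G in Lorenz gauge]{Global well-posedness of the
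Maxwell-Klein-Gordon system in Lorenz gauge for $s>3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Selberg and Tesfahun proved that the Maxwell-Klein-Gordon system on $\R^{1+3}$
is globally well-posed in Lorenz gauge for data of finite energy. We prove
global well-posedness for large data with the scalar field in $H^s$ and the
electromagnetic field in $H^{s-1}$, for every $s>3/4$. This is the whole
Sobolev range in which local well-posedness is known in Lorenz gauge. The lowest
exponents previously reached, in any gauge, were $\sqrt3/2$ (Keel, Roy and Tao)
and $5/6$ (Gavrus). The gain comes from the dispersion of the electromagnetic
field over times much longer than the local time of existence.
\end{abstract}

\maketitle

\section{Introduction}\label{A}

We work on $\R^{1+3}$, with coordinates $t=x^0$ and $x=(x^1,x^2,x^3)$ and with
the metric of signature $(-,+,+,+)$. The index $\alpha$ takes the values
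$0,1,2,3$, and the summation convention is in force. A real potential
$A=(A_0,\bA)$ determines the covariant derivative
$D_\alpha=\partial_\alpha-iA_\alpha$ and the fields
$\bE=\nabla A_0-\partial_t\bA$ and $\bB=\nabla\times\bA$. The
Maxwell-Klein-Gordon system (M-K-G) for $A$ and $\phi\colon\R^{1+3}\to\C$, with
mass $m\ge0$, is
\begin{equation}\label{A:1}
  \nabla\cdot\bE=\rho,\qquad
  \nabla\times\bB-\partial_t\bE=\bJ,\qquad
  D_\alpha D^\alpha\phi=m^2\phi,
\end{equation}
where\footnote{The arXiv versions of \cite{ST,P1,P2} print the current with the
opposite sign. Their local estimates do not depend on this sign, and ours is the
one for which the energy is conserved.}
\[
  J_\alpha=\im(\overline\phi D_\alpha\phi),\qquad (J_0,J_1,J_2,J_3)=(-\rho,\bJ).
\]
Regular solutions conserve the energy
\[
  \frac12\int_{\R^3}\Bigl(\sum_\alpha|D_\alpha\phi|^2+m^2|\phi|^2+|\bE|^2+|\bB|^2\Bigr)dx,
\]
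which is at the level of $\phi\in H^1$, while the scale invariant regularity is
$\phi\in\dot H^{1/2}$.

The system is unchanged by $(\phi,A)\mapsto(e^{i\chi}\phi,A+\partial\chi)$, so a
gauge must be chosen. In the \emph{Lorenz gauge} $\partial^\alpha A_\alpha=0$,
Maxwell's equations become $\square A=-J$, where $\square=-\partial_t^2+\Delta$.
In the \emph{Coulomb gauge} $\nabla\cdot\bA=0$, the component $A_0$ solves
$\Delta A_0=\rho$.

Smooth solutions are global by Eardley and Moncrief \cite{EM}. Finite-energy
global well-posedness is due to Klainerman and Machedon \cite{KM} in Coulomb
gauge, and to Selberg and Tesfahun \cite{ST} in Lorenz gauge. For $\phi\in H^s$
with $s<1$ the energy may be infinite. Local well-posedness in Coulomb gauge was
proved by Cuccagna \cite{C} for $s>3/4$, and by Machedon and Sterbenz \cite{MS}
for $s>1/2$ and small data. In Lorenz gauge it was proved by Pecher \cite{P1,P2}
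for $s>3/4$.

Less is known globally. Keel, Roy and Tao \cite{KRT} treated $s>\sqrt3/2$, for
$m=0$ in Coulomb gauge, and named $s>3/4$ as a range that one might hope to
reach. Gavrus \cite{G} obtained $s>5/6$ for the Yang-Mills equations, and
sketched in an appendix how his method gives the same exponent for M-K-G. We know
of no global result for general large data of infinite energy in Lorenz gauge.
Here we prove one for all $s>3/4$. The underlying a priori bound also extends the
theorem of \cite{KRT} to that range.

The results are stated in section \ref{M}. Section \ref{N} uses the null
structure of the current to prove multilinear estimates on long time intervals.
In sections \ref{L} and \ref{LL} these give an almost conservation law for the
energy. Section \ref{G} deduces a priori bounds, first in Coulomb and then in
Lorenz gauge, and section \ref{U} passes to rough data.

Some notation: $\bP$ projects onto divergence-free fields,
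$(f,g)=\int f\cdot\overline g\,dx$, $\angles{f,g}=\re(f,g)$, $\norm{\cdot}_p$ is
the norm of $L^p(\R^3)$, and $L^qL^p=L^q_tL^p_x$. Let $S_\lambda$ have symbol
$\varphi(\xi/\lambda)$, where $\varphi$ is smooth, radially nonincreasing, equal
to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Frequencies
$\lambda,\mu,\nu,K,N$ belong to $\{1,2,4,\dots\}$. We put $P_1=S_1$,
$P_\lambda=S_\lambda-S_{\lambda/2}$ for $\lambda\ge2$, and
$f_\lambda=P_\lambda f$. A function \emph{has frequency} $\lambda$ if its spatial
Fourier support lies in $\{\lambda/2\le|\xi|\le2\lambda\}$, or in $\{|\xi|\le2\}$
when $\lambda=1$. For $\mu\ge2$, $Q_\mu$ denotes any multiplier $q(\xi/\mu)$ with
$q$ in a bounded subset of $C_c^\infty(\R^3\setminus\{0\})$; its kernel is bounded
in $L^1$. The symbols $\lesssim$, $\sim$, $\ll$ have their usual meaning. We write
$X\lessapprox Y$ if $X\le C_\varepsilon Z^\varepsilon Y$ for every
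$\varepsilon>0$, where $Z$ is the largest of the frequencies in the estimate, of
the number $n$ in section \ref{N}, and of $K$ in sections \ref{L} and \ref{LL}.

\section{The main result}\label{M}

Fix $3/4<s<1$ and put $r=s-1/4$. Let $\mathcal D^s$ be the set of data
\[
  (\phi,\partial_t\phi,\bE,\bB)|_{t=0}=(\phi^0,\phi^1,\bE^0,\bB^0)
  \in H^s\times H^{s-1}\times H^{s-1}\times H^{s-1}
\]
such that $\nabla\cdot\bE^0=\im(\phi^0\overline{\phi^1})$ and
$\nabla\cdot\bB^0=0$. The first constraint makes sense because
\begin{equation}\label{M:1}
  \norm{fg}_{\dot H^{-1}}\lesssim\norm f_{H^s}\norm g_{H^{s-1}},
\end{equation}
see \cite[Section 2]{KRT}. As in \cite{ST}, the freedom left by the Lorenz
condition is removed by requiring
\begin{equation}\label{M:2}
  A_0=\partial_tA_0=0,\qquad \bA=-\Delta^{-1}\nabla\times\bB^0,\qquad
  \partial_t\bA=-\bE^0\qquad\text{at $t=0$}.
\end{equation}
The low frequency part $S_1A(t)$ is always taken in $\dot H^1\subset L^6$.

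We recall the local theory, for $m>0$. Set
\[
  \phi_\pm=\tfrac12\bigl(\phi\pm(i\sqrt{m^2-\Delta})^{-1}\partial_t\phi\bigr),
  \qquad A_\pm=\tfrac12\bigl(A\pm(i\D)^{-1}\partial_tA\bigr).
\]
Let $X^{s,b}_\pm$ have the norm
$\norm{\angles\xi^s\angles{-\tau\pm|\xi|}^b\widehat u}_{L^2_{\tau,\xi}}$. For an
interval $I$, let $\mathcal X(I)$ be the space of pairs $(\phi,A)$ such that
$\phi_\pm\in X_\pm^{s,b}$ and $\D A_\pm\in X_\pm^{r-1,\beta}$, restricted to $I$.
For $b,\beta>1/2$ it embeds in the continuous curves for the norm
\[
  \norm{(\phi,A)}_t=\norm{\phi(t)}_{H^s}+\norm{\partial_t\phi(t)}_{H^{s-1}}
  +\norm{\partial A(t)}_{H^{r-1}} .
\]
What we need from the contraction argument that proves Theorem 3.1 of \cite{P1}
and of \cite{P2} is the following.

\begin{theorem}[Pecher]\label{M:Loc}
Let $m>0$. There are $b,\beta\in(1/2,1)$ such that for every $R$ there exist
$\tau,C>0$ with the following property. If $t_0\in I$, $|I|\le\tau$, and
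$(\phi,A),(\phi',A')\in\mathcal X(I)$ are Lorenz gauge solutions of \eqref{A:1}
whose norms $\norm{\cdot}_{t_0}$ are at most $R$, then
\[
  \norm{(\phi,A)-(\phi',A')}_{\mathcal X(I)}\le C\norm{(\phi,A)-(\phi',A')}_{t_0}.
\]
\end{theorem}

With these $b,\beta$, our main theorem reads:

\begin{theorem}\label{M:Thm}
Let $m>0$ and $3/4<s<1$. For all data in $\mathcal D^s$, the system \eqref{A:1}
has a global solution in Lorenz gauge which satisfies \eqref{M:2} and
\[
  \phi\in C(\R;H^s)\cap C^1(\R;H^{s-1}),\qquad
  \bE,\bB\in C(\R;H^{s-1}),\qquad \partial A\in C(\R;H^{r-1}).
\]
It belongs to $\mathcal X(I)$ for every compact $I$, and is unique in that class.
It depends continuously on the data in the spaces above, locally uniformly in
time. For every $\varepsilon>0$,
\begin{equation}\label{M:3}
  \norm{(\bE,\bB)(t)}_{H^{s-1}}\le C(1+|t|)^{\frac{1-s}{4s-3}+\varepsilon},
\end{equation}
where $C$ depends only on $s$, $m$, $\varepsilon$ and the norm of the data.
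\end{theorem}

The theorem rests on an a priori bound which is best proved in Coulomb gauge.
There we write $V=A_0$, $\be=\bP\bE$, $\pi=D_0\phi$ and
$\bu=(\bA,\be,\phi,\pi)$. Then
\[
  \rho=\im(\phi\overline\pi),\quad V=\Delta^{-1}\rho,\quad \bE=\be+\nabla V,\quad
  \bJ=\im(\overline\phi\nabla\phi)-\bA|\phi|^2,
\]
and, with $\Delta_{\bA}=\Delta-2i\bA\cdot\nabla-|\bA|^2$, the system is
\begin{equation}\label{M:4}
\begin{aligned}
  \partial_t\bA&=-\be,&\qquad \partial_t\be&=-\Delta\bA-\bP\bJ,\\
  \partial_t\phi&=\pi+iV\phi,& \partial_t\pi&=(\Delta_{\bA}-m^2)\phi+iV\pi .
\end{aligned}
\end{equation}
This is Hamilton's equation for the energy
\[
  H(\bu)=\frac12\int\bigl(|\nabla\bA|^2+|\be|^2+|\nabla V|^2+|\pi|^2
  +|\nabla\phi-i\bA\phi|^2+m^2|\phi|^2\bigr)dx,
\]
in which $V$ is regarded as a function of $(\phi,\pi)$. We call $\bu$
\emph{regular} if $\nabla\bA,\be,\phi,\pi$ are smooth in $t$ with values in every
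$H^k$, and we put
$\norm{\bu}_{(s)}=\norm{(\nabla\bA,\be,\pi)}_{H^{s-1}}+\norm\phi_{H^s}$.

\begin{theorem}\label{M:Apr}
Let $m\ge0$ and $3/4<s<1$. A regular solution of \eqref{M:4} on $[-T,T]$
satisfies \eqref{M:3} there, as well as
$\norm{\bu(t)}_{(s)}\le C(1+|t|)^{c(s)}$. The constants $C$ depend only on $s$,
$m$, $\varepsilon$ and a bound for $\norm{\bu(0)}_{(s)}$.
\end{theorem}

\begin{remark}
Take $m=0$. Together with the local theory in Coulomb gauge \cite{C,KRT}, Theorem
\ref{M:Apr} extends the main theorem of \cite{KRT}, with its polynomial bound, to
$s>3/4$. The remaining parts of the norm used there are controlled by the left
column of \eqref{M:4} and the elliptic estimates in \cite[Section 3]{KRT}.
\end{remark}

Like \cite{KRT,G}, we follow the method of almost conservation laws
\cite{B,CKSTT}. Rescale so that the energy below a frequency $K$ is at most $1$.
The known estimates let it change by about $K^{-1/2}$ in unit time, hence by
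$LK^{-1/2}$ in time $L$, and this leads to $s>5/6$. We replace the last bound by
$(L/K)^{1/2}$, up to $K^\varepsilon$. Every leading term contains the transversal
electromagnetic field. Unlike $\phi$, this field solves a wave equation with no
first order potential, so it keeps dispersing after the local time of existence.
Its contributions from different unit intervals are therefore square summable
(Lemma \ref{N:Emit}).

Several ingredients come from earlier work. Long-time dispersion was combined with
almost conservation for the cubic wave equation by Roy \cite{R} and Dodson
\cite{D}, and recently for the cubic Schr\"odinger equation by Su and Zhao
\cite{SZ}. Time steps depending on the frequency are used as in \cite{BC,KTz}.
The Strichartz estimate for small cubes is due to Klainerman and Tataru
\cite{KT}, and the substitution of Maxwell's equation into the interaction is
inspired by \cite{MS}.

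One expects Theorem \ref{M:Thm} to hold for all $s>1/2$, and we do not prove
this. Our bound for the quartic errors is $K^{-1}$ per unit time, which confines
the argument to $L\le K$, that is, to $s>3/4$. For $s\le3/4$ even the local theory
in Lorenz gauge is, to our knowledge, open. Nor do we claim the unconditional
uniqueness which \cite{ST} proves for finite energy.

\section{Null structure and long-time estimates}\label{N}

\subsection{The null form}
The quadratic part of $\bP\bJ$ is a null form \cite{KM}. We have
\begin{equation}\label{N:1}
  \bP(u_1\nabla u_2)=-\bP(u_2\nabla u_1),
\end{equation}
and the symbol has modulus $|\xi_1\times\xi_2|/|\xi_1+\xi_2|$.

\begin{lemma}\label{N:Heron}
Let $\xi_0,\xi_1,\xi_2\ne0$ have sum zero, and let
$\Omega=\pm|\xi_0|\pm|\xi_1|\pm|\xi_2|$, with any signs. Then for $i\neq j$,
\[
  |\xi_i\times\xi_j|^2\le6|\xi_0||\xi_1||\xi_2||\Omega|,\qquad
  \sin^2\angle(\xi_i,\xi_j)\le\frac{12|\Omega|}{\min_k|\xi_k|}.
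\]
\end{lemma}

\begin{proof}
Let $a\ge b\ge c$ be the three lengths. By Heron's formula,
\[
  4|\xi_i\times\xi_j|^2=(b+c-a)(a-b+c)(a+b-c)(a+b+c).
\]
The number $|\Omega|$ is one of the four factors, and the first is the smallest.
The other three are at most $2c$, $2a$ and $3a$, and $a\le2b$. This proves the
first bound. The second follows, since each length is at most twice the larger of
the other two.
\end{proof}

\subsection{Strichartz estimates}
Let $\chi$ be a bump function on a cube of side $\nu$ in $\{|\xi|\sim\lambda\}$.
The Hessian of $|\xi|$ has rank two, so by stationary phase the kernel of
$e^{\pm it\D}\chi(\nabla/i)$ is $O(\nu^3(1+|t|\nu^2/\lambda)^{-1})$. The $TT^*$
argument then gives (cf.\ \cite{KT})
\begin{equation}\label{N:2}
  \norm{e^{\pm it\D}h}_{L^2L^\infty(I)}^2\lesssim\lambda\nu\log(2+\lambda|I|)\norm h_2^2
\end{equation}
whenever $\widehat h$ is supported in $\{|\xi|\sim\lambda\}$ and in a cube of side
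$\nu\lesssim\lambda$. The same kernel bound and Young's inequality give, for
$I=[t_0,t_1]$,
\begin{equation}\label{N:3}
  \Bigl\Vert\int_{t_0}^te^{i(t-t')\D}Q_\mu f(t')\,dt'\Bigr\Vert_{L^2L^\infty(I)}
  \lesssim\mu^2\log(2+\mu|I|)\norm f_{L^2L^1(I)}.
\end{equation}

\begin{definition}
For $u$ of frequency $\lambda\ge2$, let
\[
  \norm u_{U_\lambda(I)}=\inf\sum_\pm\Bigl(\norm{u^\pm}_{L^\infty L^2(I)}
  +\norm{(\partial_t\mp i\D)u^\pm}_{L^1L^2(I)}\Bigr),
\]
the infimum being over splittings $u=u^++u^-$ into functions of frequency
$\lambda$. For $u$ of frequency $1$, let
$\norm u_{U_1(I)}=\norm u_{L^\infty(I\times\R^3)}$.
\end{definition}

These norms are invariant under complex conjugation and spatial translation. If
$\lambda\ge2$ and $\norm u_{U_\lambda(I)}\le1$, Duhamel's formula writes $u$ as a
superposition, of bounded total mass, of functions $1_{t>t'}e^{\pm it\D}h$ with
$\norm h_2=1$. We refer to this as \emph{transference}. In particular
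$\norm u_{L^2L^\infty(I)}\lessapprox\lambda\norm u_{U_\lambda(I)}$ for
$|I|\le2$ and all $\lambda\ge1$.

In the next three lemmas $u_i$ has frequency $\lambda_i$. We write $\Lambda$ for
the largest $\lambda_i$, and
\[
  \lambda_{12}=\min(\lambda_1,\lambda_2),\qquad\lambda_{34}=\min(\lambda_3,\lambda_4).
\]

\begin{lemma}\label{N:Four}
If $|I|\le2$, $\mu\ge2$, $\Lambda\gg1$ and $\norm{u_i}_{U_{\lambda_i}(I)}\le1$, then
\[
  \int_I\Bigl|\int Q_\mu(u_1u_2)\,u_3u_4\,dx\Bigr|\,dt
  \lessapprox\mu\Lambda^{-1}\lambda_{12}\lambda_{34}.
\]
\end{lemma}

\begin{proof}
We may insert a second multiplier $Q_\mu$ in front of $u_3u_4$. Consider one pair,
say with $\lambda_1\le\lambda_2$, and put $p=\lambda_1^{-1}Q_\mu(u_1u_2)$. Then
\[
  \norm p_{L^1L^\infty}\lessapprox\mu,\qquad
  \norm p_{L^2L^2}\lessapprox1\ \text{ if }\lambda_2\ge2,\qquad
  \norm p_{L^\infty L^1}\lesssim\lambda_2^{-1}\ \text{ if }\lambda_2\gg\mu.
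\]
The last two bounds follow from H\"older's inequality, as does the first when
$\lambda_2\lesssim\mu$. When $\lambda_2\gg\mu$, cut both factors into frequency
cubes of side $\mu$. Each cube interacts with $O(1)$ others, so \eqref{N:2},
transference and Cauchy-Schwarz give the first bound again.

If $\Lambda\lesssim\mu$, then the higher frequency of each pair is comparable to
$\mu\sim\Lambda\gg1$, and we put both pairs in $L^2L^2$. Otherwise we put the pair
containing $\Lambda$ in $L^\infty L^1$ and the other in $L^1L^\infty$.
\end{proof}

\subsection{Radiation over many time steps}
Let now $I$ be the union of $n$ adjacent intervals $I_j$ of length at most $1$,
and assume that
\begin{equation}\label{N:4}
  \lambda_i\ge2,\qquad\norm{u_i}_{U_{\lambda_i}(I_j)}\le1\qquad\text{for all $i,j$}.
\end{equation}
The point of the following lemma is the power $n^{1/2}$, which holds although
$u_1,u_2$ are controlled only on one step at a time.

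\begin{lemma}\label{N:Emit}
Under \eqref{N:4}, for $\mu\ge2$,
\[
  \Bigl\Vert\int_Ie^{-it\D}Q_\mu\bP(u_1\nabla u_2)\,dt\Bigr\Vert_2
  \lessapprox(n\mu)^{1/2}\lambda_{12}.
\]
\end{lemma}

\begin{proof}
By \eqref{N:1} we may assume $\lambda_1\le\lambda_2$ and put the derivative on
$u_1$. We may also assume $\mu\lesssim\lambda_2$. By duality we must estimate
$\int_I\int\bg\cdot u_2\nabla u_1$, where $\bg=e^{-it\D}\bh$ and $\bh$ is
divergence-free, with $\norm\bh_2\le1$ and Fourier support in $|\xi|\sim\mu$. Set
$\nu=\min(\mu,\lambda_1)$ and $Z=n\lambda_2$, and let $\delta>0$.

For each dyadic $\theta$ with $\nu^{-1/2}\lesssim\theta\le1$, partition frequency
space into sets $\kappa$, each the intersection of a cube of side $\nu$ with a
cone of aperture $\sim\theta$. Let $\omega_\kappa$ be a unit vector in the cone,
and let $\bg_\kappa,\bh_\kappa$ denote Fourier restriction to $\kappa$. As
$\nabla\cdot\bh=0$, we have
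$\norm{\omega_\kappa\cdot\bh_\kappa}_2\lesssim\theta\norm{\bh_\kappa}_2$. Define
\[
  y_{\kappa,j}=\norm{\bg_\kappa}_{L^2L^\infty(I_j)}
  +\theta^{-1}\norm{\omega_\kappa\cdot\bg_\kappa}_{L^2L^\infty(I_j)},
  \qquad Y_j^2=\sum_\theta\sum_\kappa y_{\kappa,j}^2 .
\]
Applying \eqref{N:2} \emph{on the whole of $I$} gives
$\sum_jY_j^2\lessapprox\mu\nu$. By transference and Cauchy-Schwarz in $j$, it
therefore suffices to prove
\begin{equation}\label{N:5}
  \Bigl|\int_{I'}\int\bg\cdot u_2\nabla u_1\,dx\,dt\Bigr|
  \lessapprox Z^\delta\lambda_1\nu^{-1/2}Y_j+Z^{-5}
\end{equation}
for intervals $I'\subset I_j$ and free waves $u_i=e^{\pm_iit\D}h_i$ with
$\norm{h_i}_2=1$.

Write $1_{I'}$ as a sum of $O(\log Z)$ smooth bumps, each adapted to a subinterval
of $I'$, plus a bounded function supported on a set of measure $O(Z^{-10})$. The
latter contributes $O(Z^{-10}\lambda_2^{5/2})$. Consider a bump $\eta$ of length
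$\ell$, and choose $\theta\sim\min(1,Z^\delta(\nu\ell)^{-1/2})$. On the Fourier
side the time integral produces $\widehat\eta(\Omega)$, with $\Omega$ as in Lemma
\ref{N:Heron}. Suppose that $\xi_0\in\kappa$ and that $\xi_1$ or $\xi_2$ makes an
angle $\gg\theta$ with the line $\R\omega_\kappa$. Then
$|\Omega|\gtrsim\nu\theta^2\gtrsim Z^{2\delta}/\ell$, so
$\widehat\eta(\Omega)=O_\delta(Z^{-10})$. These interactions also contribute
$O(Z^{-10}\lambda_2^{5/2})$ in total.

In the rest we may replace $u_i$ by its Fourier restriction $u_{i,\kappa}$ to the
directions within $O(\theta)$ of $\pm\omega_\kappa$. We restrict $u_{2,\kappa}$
further to the $2\lambda_1$-neighborhood of $-\kappa$. Each $\xi_2$ then occurs
for $O(1)$ of the relevant $\kappa$, so
$\sum_\kappa\norm{u_{2,\kappa}}_2^2\lesssim1$. Split $\nabla u_{1,\kappa}$ into
its components along and orthogonal to $\omega_\kappa$. Their $L^2$ norms are
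$O(\lambda_1)$ and $O(\theta\lambda_1)$. Hence the contribution of $\eta$ is at
most a constant times
\[
  \sum_\kappa\theta\lambda_1\ell^{1/2}y_{\kappa,j}\norm{u_{2,\kappa}}_2
  \lesssim Z^\delta\lambda_1\nu^{-1/2}Y_j .
\]
This proves \eqref{N:5}.
\end{proof}

\begin{lemma}\label{N:Ret}
Assume \eqref{N:4} and $\mu\gg1$. Put $f=P_\mu\bP(u_1\nabla u_2)$ and
$g=u_3\nabla u_4$. Then
\[
  \Bigl|\iint_{t',t\in I,\ t'<t}\bigl(e^{i(t-t')\D}f(t'),g(t)\bigr)\,dt'dt\Bigr|
  \lessapprox n\Lambda^{-1}\lambda_1\lambda_2\lambda_3\lambda_4 .
\]
\end{lemma}

\begin{proof}
We may replace $g$ by $Q_\mu\bP g$, and assume that
$\mu\lesssim\max(\lambda_1,\lambda_2)$ and $\mu\lesssim\max(\lambda_3,\lambda_4)$.
Then
\begin{equation}\label{N:6}
  \mu\lambda_{12}\lambda_{34}\lesssim\Lambda^{-1}\lambda_1\lambda_2\lambda_3\lambda_4 .
\end{equation}
The part of the domain where $t'$ and $t$ lie in different steps is a disjoint
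union of rectangles: for each dyadic $p\le n$ there are $O(n/p)$ of them, with
sides made of at most $p$ adjacent steps. Over a rectangle the integral is an
inner product of two expressions of the kind in Lemma \ref{N:Emit}, so it is
$\lessapprox p\mu\lambda_{12}\lambda_{34}$. By \eqref{N:6} the sum is acceptable.

It remains to treat $n=1$. By transference, and after removing one more rectangle,
we may suppose that $u_i=e^{\pm_iit\D}h_i$ with $\norm{h_i}_2=1$, and that the
domain is $0<t'<t<\ell\le1$. For $\xi=\xi_1+\xi_2=\xi_3+\xi_4$ put
\[
  a=\pm_1|\xi_1|\pm_2|\xi_2|-|\xi|,\qquad b=\pm_3|\xi_3|\pm_4|\xi_4|-|\xi|.
\]
The time integrals give $k=\int_0^\ell\int_0^te^{iat'-ibt}\,dt'dt$. By Lemma
\ref{N:Heron}, the symbols of the two null forms are
$O((\lambda_1\lambda_2|a|/\mu)^{1/2})$ and $O((\lambda_3\lambda_4|b|/\mu)^{1/2})$.
Integrating first in $t'$ shows that
$|k|\lesssim\angles a^{-1}(\angles{a-b}^{-1}+\angles b^{-1})$. Integrating first
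in $t$ gives the same bound with $a$ and $b$ exchanged. Using the former if
$|a|\ge|b|$ and the latter otherwise, we find
\begin{equation}\label{N:7}
  |ab|^{1/2}|k|\lesssim\angles{a-b}^{-1}+\angles a^{-1/2}\angles b^{-1/2}.
\end{equation}
We may now assume $\widehat h_i\ge0$.

For the first term of \eqref{N:7}, take an even $\eta\in C_c^\infty(-1,1)$ with
$\widehat\eta\ge0$, and $\widehat\eta>0$ on $[-1,1]$. Summing over dyadic
$\sigma$, we have
$\angles{a-b}^{-1}\lesssim\sum_{1\le\sigma\lesssim\Lambda}\sigma^{-1}\widehat\eta((a-b)/\sigma)$.
So this term contributes at most a constant times
\[
  \mu^{-1}(\lambda_1\lambda_2\lambda_3\lambda_4)^{1/2}\sum_\sigma
  \int\eta(\sigma t)\bigl(P_\mu(u_1u_2),u_3u_4\bigr)\,dt,
\]
which is acceptable by Lemma \ref{N:Four}.

For the second term, let $\nu=\min(\mu,\lambda_1,\lambda_2)$. Among
$\xi,\xi_1,\xi_2$, let the one of size $\nu$ vary and fix one of the others. By
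Lemma \ref{N:Heron}, the set where $|a|\le d$ has measure $O(\nu^2d)$. Thus
$\angles a^{-1}$ has integral $\lessapprox\nu^2$, and duality and Cauchy-Schwarz
give
\[
  \Bigl(\frac{\lambda_1\lambda_2}\mu\Bigr)^{1/2}
  \Bigl\Vert\int\angles a^{-1/2}\widehat h_1(\xi_1)\widehat h_2(\xi-\xi_1)\,d\xi_1
  \Bigr\Vert_{L^2(|\xi|\sim\mu)}
  \lessapprox\Bigl(\frac{\lambda_1\lambda_2}\mu\Bigr)^{1/2}\nu
  \lesssim\mu^{1/2}\lambda_{12}.
\]
The other pair is treated alike, and \eqref{N:6} finishes the proof.
\end{proof}

\section{Almost conservation of energy, part I}\label{L}

Given a large frequency $K$, set $w(\lambda)=\max(1,\lambda/K)^{1-s}$.

\begin{proposition}\label{L:Prop}
Let $0\le m\le1$, $1\le L\le K$ and $0<T\le L$. Let $\bu$ be a regular solution of
\eqref{M:4} on $[0,T]$ such that
\begin{equation}\label{L:1}
  H(S_\lambda\bu(t))\le w(\lambda)^2\qquad\text{for all $\lambda\ge K$ and $t\in[0,T]$}.
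\end{equation}
Then for every $\varepsilon>0$,
\[
  |H(S_K\bu(T))-H(S_K\bu(0))|\le C_{s,\varepsilon}K^\varepsilon(L/K)^{1/2}.
\]
\end{proposition}

In this section we derive bounds for the fields from \eqref{L:1}, and in the next
we differentiate the energy. All time intervals are subsets of $[0,T]$. We write
$S=S_K$ and $\wt\bu=S\bu=(\wt\bA,\wt\be,\wt\phi,\wt\pi)$. The quantities
$\wt\rho$, $\wt V$, $\wt\bJ$ are those \emph{computed from} $\wt\bu$, and
$W=V-\wt V$.

Since $1-s<1/4$, we have $w(\lambda)^4\le\max(1,\lambda/K)$ and
\begin{equation}\label{L:2}
  \sum_{\lambda\ge\mu}\lambda^{-a}w(\lambda)^k\lesssim\mu^{-a}w(\mu)^k
  \qquad(a>0,\ 0\le k\le4a).
\end{equation}
These series converge geometrically, so they absorb the factors
$\lambda^\varepsilon$ hidden in $\lessapprox$. We use this without further comment.

\subsection{Estimates at a fixed time}

\begin{lemma}\label{L:Fix}
At every time in $[0,T]$,
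\begin{gather}
  \label{L:3}
  \norm{S_\lambda(\nabla\bA,\be,\pi)}_2+\norm{S_\lambda(\bA,\phi)}_6\lesssim w(\lambda),\\
  \label{L:4}
  \norm{\nabla\phi_1}_3\lesssim1,\qquad
  \norm{\nabla\phi_\lambda}_2\lesssim w(\lambda)\quad(\lambda\ge2),\\
  \label{L:5}
  \norm{\nabla V_\mu}_2+\norm{\nabla\wt V_\mu}_2\lesssim\mu^{-1/2}w(\mu)^2,\qquad
  \norm{\nabla W_\mu}_2\lesssim\mu^{1/2}K^{-1}\quad(\mu\lesssim K).
\end{gather}
\end{lemma}

\begin{proof}
Let $a=S_N\bA$, $\psi=S_N\phi$ and $h^2=H(S_N\bu)$. Since
$|\nabla|\psi||\le|\nabla\psi-ia\psi|$, Sobolev embedding gives
$\norm a_6+\norm\psi_6\lesssim h$. This proves \eqref{L:3} for $\lambda\ge K$, and
$S_\lambda=S_\lambda S_K$ if $\lambda<K$.

Next, $\nabla\psi$ is the sum of $\nabla\psi-ia\psi$, which is $O(h)$ in $L^2$,
and $ia\psi$, which is $O(h^2)$ in $L^3$. By Bernstein's inequality,
$\norm{S_1\nabla\psi}_3\lesssim h+h^2$ and
$\norm{Q_\lambda\psi}_3\lesssim\lambda^{-1/2}h+\lambda^{-1}h^2$. Splitting $a$ at
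frequency $\lambda/16$, we get for $\lambda\ge2$
\[
  \norm{P_\lambda(a\psi)}_2\lesssim\norm{(1-S_{\lambda/16})a}_3\norm\psi_6
  +\norm a_6\norm{Q_\lambda\psi}_3\lesssim\lambda^{-1/2}h^2+\lambda^{-1}h^3 .
\]
Hence, without any use of \eqref{L:1},
\begin{equation}\label{L:6}
  \norm{\nabla\phi_\lambda}_2\lesssim h(1+h^2/\lambda)\qquad(\lambda\ge2,\ N\ge2\lambda).
\end{equation}
Taking $N=\max(2\lambda,K)$ yields \eqref{L:4}.

For $\mu\ge2$, Bernstein's inequality gives
\[
  \norm{\rho_\mu}_2\lesssim\norm{S_{8\mu}\phi}_\infty\norm{S_{32\mu}\pi}_2
  +\mu^{3/2}\sum_{\lambda>8\mu}\norm{\phi_\lambda}_2\norm{S_{4\lambda}\pi}_2
  \lesssim\mu^{1/2}w(\mu)^2,
\]
and the same holds for $\wt\rho$. This is the first bound of \eqref{L:5} for
$\mu\ge2$, and it implies the second for $\mu\sim K$. If $\mu\le K/16$, only
products of two frequencies $\gtrsim K$ contribute to $P_\mu(\rho-\wt\rho)$, whose
$L^1$ norm is therefore $O(K^{-1})$. The symbol of $\nabla\Delta^{-1}S_{2\mu}$ has
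$L^2$ norm $O(\mu^{1/2})$, so the second bound follows. Finally,
$\norm{\nabla\wt V}_2\lesssim1$ by \eqref{L:1}, which together with the bound for
$W_1$ settles the case $\mu=1$ of the first.
\end{proof}

By \eqref{L:5}, $\norm{\nabla V}_2\lesssim1$ and
$\norm{V_\mu}_\infty+\norm{\nabla V_\mu}_3\lesssim w(\mu)^2$, and likewise for
$\wt V$. Moreover, if $z_1,z_2,z_3\in\{\bA,\phi,\overline\phi\}$, then
\begin{equation}\label{L:7}
  \norm{P_\mu(z_1z_2z_3)}_2\lesssim w(\mu)^3
  +\mu^{3/2}\sum_{\lambda\gg\mu}\lambda^{-3/2}w(\lambda)^3\lesssim w(\mu)^3 .
\end{equation}
Here frequencies $\lesssim\mu$ are estimated in $L^6$. If the highest frequency is
$\lambda\gg\mu$, then two factors have frequency $\sim\lambda$ and go in $L^2$,
and the third goes in $L^\infty$.

\subsection{Estimates on short time intervals}
The field $G=\D\bA+i\be$ satisfies $(\partial_t-i\D)G=-i\bP\bJ$. For $\mu\gg1$ we
write
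\begin{equation}\label{L:8}
  P_\mu\bP\bJ=\sum_{\lambda_3,\lambda_4\ge2}f_{\lambda_3\lambda_4}+F_\mu,\qquad
  f_{\lambda_3\lambda_4}=P_\mu\bP\im(\overline{\phi_{\lambda_3}}\nabla\phi_{\lambda_4}).
\end{equation}
The remainder $F_\mu$ consists of $-P_\mu\bP(\bA|\phi|^2)$ and of the quadratic
terms containing $\phi_1$. By \eqref{N:1} the derivative in the latter may be put
on $\phi_1$, so they are $O(\mu^{-1}w(\mu))$ in $L^2$.

\begin{lemma}\label{L:Short}
If $|I|\le w(\mu)^{-2}$, then
\begin{gather}
  \label{L:9}
  \norm{\bA_\mu}_{L^2L^\infty(I)}+\mu^{-1}\norm{\be_\mu}_{L^2L^\infty(I)}\lessapprox w(\mu),\\
  \label{L:10}
  \mu\norm{\phi_\mu}_{U_\mu(I)}+\norm{\pi_\mu}_{U_\mu(I)}\lessapprox w(\mu).
\end{gather}
\end{lemma}

\begin{proof}
For $\mu\lesssim1$, \eqref{L:9} follows from Bernstein's inequality. For
$\mu\gg1$, apply Duhamel's formula to $G_\mu$. The free part is handled by
\eqref{N:2}. So is the part due to $F_\mu$, because
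$\norm{F_\mu}_{L^1L^2(I)}\lesssim|I|w(\mu)^3\le w(\mu)$ by \eqref{L:7}. In
$f_{\lambda_3\lambda_4}$ we put the derivative on the lower frequency, and find
$\sum\norm{f_{\lambda_3\lambda_4}}_1\lessapprox\mu^{-1}w(\mu)^2$. By \eqref{N:3}
these terms contribute $\lessapprox\mu|I|^{1/2}w(\mu)^2\le\mu w(\mu)$ to
$\norm{G_\mu}_{L^2L^\infty}$. This proves \eqref{L:9}.

For $\mu=1$, \eqref{L:10} follows from \eqref{L:3}. Let $\mu\ge2$. The functions
$\psi^\pm=\D\phi\mp i\pi$ satisfy
\[
  (\partial_t\mp i\D)\psi^\pm=i\D(V\phi)\mp i\bigl(iV\pi-2i\bA\cdot\nabla\phi
  -|\bA|^2\phi-m^2\phi\bigr).
\]
It suffices to bound, in $L^1L^2(I)$, the $P_\mu$-parts of
\[
  V\pi,\quad V\nabla\phi,\quad\phi\nabla V,\quad|\bA|^2\phi,\quad m^2\phi,
  \quad\bA\cdot\nabla\phi
\]
by $\lessapprox w(\mu)$. The terms containing $\nabla\phi_1$ are $O(w(\mu))$ in
$L^2$, by H\"older's inequality with exponents $6$ and $3$. The rest of the first
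three products is $\lessapprox w(\mu)^3$ in $L^2$. Indeed, for frequencies
$\lesssim\mu$ we use the bounds for $\norm{V_\nu}_\infty$ and
$\norm{\nabla V_\nu}_3$, and two frequencies $\sim\lambda\gg\mu$ contribute
$\mu^{3/2}\lambda^{-3/2}w(\lambda)^3$. The fourth product is covered by
\eqref{L:7}, and the fifth by \eqref{L:4}. Since $|I|\le w(\mu)^{-2}$, all these
terms are acceptable.

In $\bA\cdot\nabla\phi$, frequencies $\lesssim\mu$ give
$\lessapprox|I|^{1/2}w(\mu)^2\le w(\mu)$ by \eqref{L:9}. For two frequencies
$\sim\lambda\gg\mu$ we write $\bA\cdot\nabla\phi=\nabla\cdot(\bA\phi)$. Subdividing
$I$ gives $\norm{\bA_\lambda}_{L^2L^\infty(I)}\lessapprox w(\lambda)^2/w(\mu)$. So
these terms contribute
$\lessapprox\sum_{\lambda\gg\mu}\mu\lambda^{-1}w(\lambda)^3w(\mu)^{-2}\lessapprox w(\mu)$.
\end{proof}

\subsection{Estimates on unit time intervals}
Assign the \emph{weight} $k=1$ to $\bA$, $\phi$, $V$, $\wt V$ and the constant
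$m$, and $k=2$ to $\be$, $\pi$ and $\nabla\phi$. An interval $I$ with $|I|\le1$ is
a union of $O(w(\lambda)^2)$ intervals of length at most $w(\lambda)^{-2}$. So by
Lemmas \ref{L:Fix} and \ref{L:Short}, a field $z$ of weight $k$ satisfies
\begin{equation}\label{L:11}
\begin{gathered}
  \norm{z_\lambda}_{L^\infty L^2}\lesssim\lambda^{k-2}w(\lambda)\quad(\lambda\ge2),\\
  \norm{z_\lambda}_{L^\infty L^\infty}\lesssim\lambda^{k-1/2}w(\lambda),\qquad
  \norm{z_\lambda}_{L^2L^\infty(I)}\lessapprox\lambda^{k-1}w(\lambda)^2 .
\end{gathered}
\end{equation}
Split $F_\mu=F_\mu'+F_\mu''$, where $F_\mu''$ collects the cubic terms whose
highest frequency exceeds $2^6\mu$. For $|I|\le1$, \eqref{L:11} gives
\begin{equation}\label{L:12}
  \norm{F_\mu'}_{L^1L^2(I)}\lessapprox\mu^{-1}w(\mu)^5,\qquad
  \norm{F_\mu''}_{L^2L^1(I)}\lessapprox\mu^{-2}w(\mu)^4 .
\end{equation}
For the cubic part of $F_\mu'$, put the highest frequency, which is $\sim\mu$, in
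$L^\infty L^2$ and the other two in $L^2L^\infty$. For $F_\mu''$, put the two
highest in $L^\infty L^2$ and the third in $L^2L^\infty$.

\section{Almost conservation of energy, part II}\label{LL}

The gradients of $H$ in $\phi$ and $\pi$, evaluated at $\wt\bu$, are
\[
  \wt H_\phi=(m^2-\Delta_{\wt\bA})\wt\phi-i\wt V\wt\pi,\qquad
  \wt H_\pi=\wt\pi+i\wt V\wt\phi .
\]
Applying $S$ to \eqref{M:4}, we see that $\wt\bu$ solves the same Hamiltonian
system, with errors
\[
  0,\qquad\bP(\wt\bJ-S\bJ),\qquad i[S,V]\phi+iW\wt\phi,\qquad
  S\Delta_{\bA}\phi-\Delta_{\wt\bA}\wt\phi+i[S,V]\pi+iW\wt\pi
\]
in the equations for $\wt\bA$, $\wt\be$, $\wt\phi$, $\wt\pi$. The terms containing
$W$ generate the rotation of $(\wt\phi,\wt\pi)$ by the phase $W$, along which $H$
has derivative $\angles{\nabla W,\wt\bJ}$. Therefore
\begin{equation}\label{LL:1}
\begin{split}
  \frac d{dt}H(\wt\bu)={}&\angles{\wt\be,\wt\bJ-S\bJ}
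  +\angles{S\Delta_{\bA}\phi-\Delta_{\wt\bA}\wt\phi,\wt H_\pi}\\
  &+\angles{i[S,V]\phi,\wt H_\phi}+\angles{i[S,V]\pi,\wt H_\pi}
  +\angles{\nabla W,\wt\bJ}.
\end{split}
\end{equation}
We expand all fields in dyadic pieces and show that each term has time integral
$\lessapprox(L/K)^{1/2}$. Since $S$ and $Q_\mu$ are averages of translations, they
do not affect the estimates when they act on a factor or on a product of factors.

Call $u$ a \emph{$\lambda$-wave} if it has frequency $\lambda$ and
$\norm u_{U_\lambda(I)}\lessapprox w(\lambda)$ whenever $|I|\le w(\lambda)^{-2}$.
By \eqref{L:10}, the functions $\lambda\phi_\lambda$, $\pi_\lambda$,
$\nabla\phi_\lambda$ and $\lambda^{-1}\Delta\phi_\lambda$ are $\lambda$-waves, as
are their conjugates, translates and images under $S$. Below, $u_i$ is a
$\lambda_i$-wave, and $\Lambda$, $\lambda_{12}$, $\lambda_{34}$ are as in section
\ref{N}. Dividing $[0,T]$ into $O(Lw(\Lambda)^2)$ steps, we get from Lemma
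\ref{N:Four}, for $\mu\ge2$ and $\Lambda\gtrsim K$,
\begin{equation}\label{LL:2}
  \frac1{\mu\lambda_{12}\lambda_{34}}\int_0^T\Bigl|\int Q_\mu(u_1u_2)u_3u_4\,dx\Bigr|dt
  \lessapprox L\Lambda^{-1}w(\Lambda)^2\prod_{i=1}^4w(\lambda_i).
\end{equation}
We also use that, if $k$ is the kernel of $S$, then $\int|y||k(y)|\,dy\sim K^{-1}$
and
\begin{equation}\label{LL:3}
  [S,a]v(x)=-\int_0^1\int k(y)\,y\cdot\nabla a(x-\vartheta y)\,v(x-y)\,dy\,d\vartheta .
\end{equation}
If $a$ has frequency at most $K/16$, then $[S,a]v_\lambda$ vanishes unless
$\lambda\sim K$, and its Fourier support lies in $|\xi|\sim K$.

\subsection{The terms with four or five factors}\label{LL:s1}
Consider the first four terms of \eqref{LL:1}, and count $m^2$ as two factors.
Apart from the cubic terms treated in subsections \ref{LL:s3}, \ref{LL:s5} and
\ref{LL:s6}, they consist of products of four or five fields of total weight $5$.
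Each product has a factor carrying a tilde, hence of frequency $\lesssim K$. The
contributions in which all frequencies are at most $K/8$ cancel. So the two
highest frequencies are both comparable to some $\lambda\gtrsim K$.

Put these two factors in $L^\infty L^2$, the two lowest in $L^2L^\infty$, and the
fifth, if any, in $L^\infty L^\infty$. By \eqref{L:11}, the integral over a unit
interval is $\lessapprox\lambda^{-1}w(\lambda)^4$ for four factors, and
$\lessapprox\lambda^{-3/2}w(\lambda)^5$ for five. The total is
$\lessapprox L/K$.

\subsection{The term $\angles{\nabla W,\wt\bJ}$}
Only $W_\mu$ with $\mu\lesssim K$ contributes. For $\mu=1$, we have
$\norm{\nabla W_1}_3\lesssim K^{-1}$ by \eqref{L:5}, and
$\norm{\wt\bJ}_{3/2}\le\norm{\wt\phi}_6\norm{\nabla\wt\phi-i\wt\bA\wt\phi}_2\lesssim1$.
This gives $O(L/K)$.

Let $\mu\ge2$. On unit intervals,
$\norm{Q_\mu(\wt\bA|\wt\phi|^2)}_{L^1L^2}\lessapprox\mu^{-1}$. This follows from
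the $L^6$ bounds if $\mu\lesssim1$, and as for $F_\mu'$ otherwise. By \eqref{L:5},
the cubic part of $\wt\bJ$ thus contributes $\lessapprox L/K$. For the quadratic
part, write $\nabla W_\mu=\mu^{-1}Q_\mu(\rho-\wt\rho)$. In $\rho-\wt\rho$ the
products of two frequencies at most $K/2$ cancel. So \eqref{LL:2} applies, with
$\lambda_3,\lambda_4\lesssim K\lesssim\Lambda$, and the sum is
$\lessapprox L\sum_{\Lambda\gtrsim K}\Lambda^{-1}w(\Lambda)^4\lessapprox L/K$.

\subsection{The terms $\angles{i[S,V]\phi,\Delta\wt\phi}$ and
$\angles{i[S,V]\pi,\wt\pi}$}\label{LL:s3}
Let the three factors have frequencies $\mu$, $\lambda_3$ and
$\lambda_4\lesssim K$. If $\mu\le K/16$, then $\lambda_3\sim\lambda_4\sim K$, and
\eqref{LL:3} reduces both terms to $K^{-1}\iint\partial_jV_\mu\,u_3u_4$. For
$\mu=1$ this is $\lessapprox L/K$, as $\nabla V_1$ is bounded. For $\mu\ge2$ we
write $\partial_jV_\mu=\mu^{-1}Q_\mu\rho$ and use \eqref{LL:2} as in the previous
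subsection.

If $\mu>K/16$, then $\lambda_3\lesssim\mu$, and we treat the two halves of the
commutator separately. They have the form $c\iint V_\mu u_3u_4$, with
$c=\lambda_4/\lambda_3$ or $c=1$. In either case $c\lesssim K/\lambda_{34}$. As
$V_\mu=\mu^{-2}Q_\mu\rho$, \eqref{LL:2} gives the bound
\[
  \sum_{\mu\gtrsim K}\frac K\mu\,w(\mu)\sum_{\Lambda\gtrsim\mu}L\Lambda^{-1}w(\Lambda)^4
  \lessapprox\frac LK .
\]

\subsection{The transversal field}\label{LL:s4}
Let $\bg$ be $\be_\mu$, $\partial_j\bA_\mu$ or, if $\mu\ge2$, $\mu\bA_\mu$. Assume
that $\lambda=\max(\lambda_1,\lambda_2)\gtrsim K$. The two remaining terms are made
of integrals
\[
  \mathcal T=\int_0^T(\bg,g)\,dt,\qquad g=(\lambda_1\lambda_2)^{-1}u_1\nabla u_2 ,
\]
which vanish unless $\mu\lesssim\lambda$. We abbreviate $w=w(\lambda)$ and
$w_{12}=w(\lambda_1)w(\lambda_2)$.

\begin{lemma}\label{LL:Lemma}
If $\lambda_{12}\lesssim K$, then $|\mathcal T|\lessapprox(L/K)^{1/2}w(\lambda)$.
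\end{lemma}

\begin{proof}
The hypothesis on $\lambda_{12}$ is used only in the last paragraph. Since
$\nabla\cdot\bg=0$, the derivative in $g$ may be put on the factor of lower
frequency. If $\mu\lesssim1$, we put $\bg$ in $L^\infty$ and both waves in $L^2$.
If $\lambda_{12}=1$, we put the low wave in $L^\infty$ and the other two factors
in $L^2$. In these cases
\begin{equation}\label{LL:4}
  |\mathcal T|\lessapprox L\lambda^{-1}w^2 .
\end{equation}

Assume now $\mu\gg1$ and $\lambda_{12}\ge2$. Then $\bg$ is a combination of
$Q_\mu G_\mu$ and its conjugate, so we may replace it by $G_\mu$. Put
$\ell=\min(L,\mu)$, and divide $[0,T]$ into $O(L/\ell)$ intervals $I=[t_0,t_1]$ of
length at most $\ell$. On each of them, by \eqref{L:8},
\begin{equation}\label{LL:5}
  G_\mu(t)=e^{i(t-t_0)\D}G_\mu(t_0)-i\int_{t_0}^te^{i(t-t')\D}
  \Bigl(F_\mu'+F_\mu''+\sum f_{\lambda_3\lambda_4}\Bigr)(t')\,dt' .
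\end{equation}
Lemma \ref{N:Emit}, with $n\lesssim\ell w^2$, gives for every interval
$I'\subset I$
\begin{equation}\label{LL:6}
  \Bigl\Vert\int_{I'}e^{-it\D}Q_\mu\bP g\,dt\Bigr\Vert_2
  \lessapprox(\mu\ell)^{1/2}\lambda^{-1}w\,w_{12}.
\end{equation}
We claim that the four parts of \eqref{LL:5} contribute to $\mathcal T$, after
summation over $I$, the following amounts:
\begin{align}
  \label{LL:7}
  \text{free part:}&\quad\lessapprox\max\bigl(L,(L\mu)^{1/2}\bigr)\lambda^{-1}w(\mu)\,w\,w_{12},\\
  \label{LL:8}
  F_\mu':&\quad\lessapprox L\lambda^{-1}w(\mu)^3\,w\,w_{12},\\
  \label{LL:9}
  F_\mu'':&\quad\lessapprox L\lambda^{-1}w(\mu)^4\,w_{12},\\
  \label{LL:10}
  f_{\lambda_3\lambda_4}:&\quad\lessapprox L\Lambda^{-1}w(\Lambda)^2\,w_{12}\,w(\lambda_3)w(\lambda_4).
\end{align}
For \eqref{LL:7}, use \eqref{LL:6} and $\norm{G_\mu(t_0)}_2\lesssim w(\mu)$. For
\eqref{LL:8}, integrate first in $t\in[t',t_1]$ by \eqref{LL:6}, and then use
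\eqref{L:12} and $(\ell/\mu)^{1/2}w(\mu)^2\le1$. For \eqref{LL:9}, note that by
\eqref{N:3} and \eqref{L:12} the Duhamel integral of $F_\mu''$ is
$\lessapprox\ell^{1/2}w(\mu)^4$ in $L^2L^\infty(I)$. It is divergence-free, so with
the derivative on the lower frequency we may use
$\norm g_{L^2L^1(I)}\lessapprox\ell^{1/2}\lambda^{-1}w_{12}$. Finally,
\eqref{LL:10} is Lemma \ref{N:Ret} with $n\lesssim\ell w(\Lambda)^2$.

If $\lambda_{12}\lesssim K$, then $w_{12}\lesssim w$. Also $w(\mu)\lesssim w$ and
$w^4\lesssim\lambda/K$. Hence \eqref{LL:4} and \eqref{LL:7}--\eqref{LL:9} are
$\lesssim(L/K)^{1/2}w$, and the sum of \eqref{LL:10} over $\lambda_3,\lambda_4$ is
$\lessapprox(L/K)w$.
\end{proof}

\subsection{The term
$\angles{\wt\be,\im(\overline{\wt\phi}\nabla\wt\phi)-S\im(\overline\phi\nabla\phi)}$}\label{LL:s5}
Let $\be$ have frequency $\mu\le2K$, and let $\lambda$ be the higher frequency of
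the two scalar factors. The contributions with $\lambda\le K/4$ cancel, and those
with $K/4<\lambda\le2^6K$ are covered by Lemma \ref{LL:Lemma}. What remains is
\[
  -\sum_{\mu\le2K}\int_0^T\angles{S^2\be_\mu,\bJ^{\rm hi}}\,dt,\qquad
  \bJ^{\rm hi}=\sum_{\max(\lambda_1,\lambda_2)>2^6K}
  \im(\overline{\phi_{\lambda_1}}\nabla\phi_{\lambda_2}).
\]
For $\mu\lesssim1$ we sum \eqref{LL:4} over $\lambda$. For $\mu\gg1$ we insert
\eqref{LL:5} in $\be_\mu=\im G_\mu$. Now $w(\mu)\sim1$. So the bounds
\eqref{LL:7}--\eqref{LL:9}, and \eqref{LL:10} for $\lambda_3,\lambda_4\le2^6K$,
are all $\lesssim(LK)^{1/2}\lambda^{-1}w^4$. Their sum over $\lambda$ is
$\lessapprox(L/K)^{1/2}$.

The other $f_{\lambda_3\lambda_4}$ add up to $P_\mu\bP\bJ^{\rm hi}$, and here we
use symmetry in place of \eqref{LL:10}. Since $\bJ^{\rm hi}$ is real, they
contribute on each $I$
\[
  \iint_{t'<t}\angles{S^2P_\mu\cos((t-t')\D)\bP\bJ^{\rm hi}(t'),\bP\bJ^{\rm hi}(t)}\,dt'dt
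  =\tfrac12\angles{S^2P_\mu\bh,\bh},
\]
where $\bh=\int_Ie^{-it\D}\bP\bJ^{\rm hi}\,dt$. Summing \eqref{LL:6} over $\lambda$
gives $\norm{Q_\mu\bh}_2\lessapprox(\mu\ell)^{1/2}K^{-1}$. The sum over $I$ is
therefore $\lessapprox L\mu K^{-2}\lesssim L/K$.

\subsection{The term
$\angles{i(S(\bA\cdot\nabla\phi)-\wt\bA\cdot\nabla\wt\phi),\wt\pi}$}\label{LL:s6}
Let $\bA$, $\pi$, $\phi$ have frequencies $\mu$, $\lambda_1\lesssim K$,
$\lambda_2$. If $\mu\le K/16$, then $\wt\bA_\mu=\bA_\mu$, so we have a commutator
and $\lambda_1\sim\lambda_2\sim K$. By \eqref{LL:3} the term is an average of
integrals $\mathcal T$ with $\bg=\partial_j\bA_\mu$, and Lemma \ref{LL:Lemma}
applies.

If $\mu>K/16$, then $\max(\lambda_1,\lambda_2)\sim\mu$. Each half of the
difference is $\lambda_1/\mu$ times an average of integrals $\mathcal T$ with
$\bg=\mu\bA_\mu$. By Lemma \ref{LL:Lemma} the total is
\[
  \lessapprox(L/K)^{1/2}\sum_{\mu\gtrsim K}\frac K\mu\,w(\mu)\lessapprox(L/K)^{1/2}.
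\]
All terms of \eqref{LL:1} are now accounted for, and Proposition \ref{L:Prop} is
proved.

\section{Global bounds}\label{G}

\subsection{Proof of Theorem \ref{M:Apr}}
By time reversal we consider only $0\le t\le T$. Put
$\mathcal H_N(t)=H(S_N\bu(t))$ and $\gamma=4s-3>0$. The embeddings
$H^s\subset L^3$, $\dot H^1\subset L^6$ and $L^{6/5}\subset\dot H^{-1}$ give
\begin{equation}\label{G:1}
  \mathcal H_N(0)\le C\bigl(\norm{S_N(\nabla\bA,\be,\pi)(0)}_2^2+\norm{S_N\phi(0)}_{H^1}^2\bigr).
\end{equation}
Hence $\sum_NN^{2s-2}\mathcal H_N(0)\le C_0$, for some $C_0\ge1+m$ depending only
on $s$, $m$ and the bound for $\norm{\bu(0)}_{(s)}$.

Let $N_0$ be large, and suppose that for some $T'\le T$
\begin{equation}\label{G:2}
  \mathcal H_N(t)\le2C_0N^{2-2s}\qquad\text{for all $N\ge N_0$ and $t\in[0,T']$}.
\end{equation}
Fix $N\ge N_0$ and a dyadic $M$ with $2C_0N^{2-2s}\le M<4C_0N^{2-2s}$. Replace
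$(\bA,\phi)$ by $M^{-1}(\bA,\phi)(t/M,x/M)$, and $(\be,\pi)$ by
$M^{-2}(\be,\pi)(t/M,x/M)$. This divides the mass, the energy and all frequencies
by $M$. So the new solution satisfies \eqref{L:1} on $[0,MT']$ with $K=N/M$. We
take $L=(1+T)M$, so that
\[
  L/K\le16C_0^2(1+T)N^{-\gamma}.
\]
If this is at most $1$ and $K$ is large, Proposition \ref{L:Prop} yields
\begin{equation}\label{G:3}
  N^{2s-2}|\mathcal H_N(t)-\mathcal H_N(0)|\le C(1+T)^{1/2}N^{-\gamma/2+\varepsilon}
  \qquad(0\le t\le T').
\end{equation}
Let $\varepsilon<\gamma/2$, and choose $N_0\sim C'(1+T)^{1/(\gamma-2\varepsilon)}$
with $C'$ large. Then the two conditions hold for all $N\ge N_0$, and the right
side of \eqref{G:3} has sum at most $C_0/2$ over $N\ge N_0$. This improves the
constant in \eqref{G:2} to $3C_0/2$. As $\bu$ is regular, $\mathcal H_N(t)$ is
bounded uniformly in $N$ and $t$, so only finitely many $N$ can violate
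\eqref{G:2}. By continuity, \eqref{G:2} and \eqref{G:3} hold with $T'=T$, and
\[
  \sum_{N\ge N_0}N^{2s-2}\mathcal H_N(t)\le2C_0 .
\]

Put $h=N_0^{1-s}$, and allow constants to depend on $C_0$. The last bound gives
$\norm{(\nabla\bA,\be,\pi)(t)}_{H^{s-1}}\lesssim h$. Undoing the scaling in
\eqref{L:5}, for $N=N_0$, gives $\norm{\nabla V(t)}_2\lesssim h$. Taking $T=|t|$
and $\varepsilon$ small, we obtain \eqref{M:3}. From \eqref{L:6}, with
$N=\max(2\lambda,N_0)$, we get $\norm{(\phi-\phi_1)(t)}_{H^s}\lesssim h^3$.
Finally,
\[
  \frac d{dt}\norm\phi_2^2=2\angles{\phi,\pi}
  \lesssim\norm\phi_{H^{1-s}}\norm\pi_{H^{s-1}}\lesssim(\norm\phi_2+h^3)h,
\]
so $\norm{\phi(t)}_2$ grows at most polynomially. This proves Theorem
\ref{M:Apr}.

We record one more consequence of \eqref{G:3} and the bound for $\nabla V$. For
$|t|\le T$ and $N_1\ge N_0$,
\begin{equation}\label{G:4}
  \norm{(1-S_{N_1})(\bE,\bB)(t)}_{H^{s-1}}^2\lesssim
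  \sum_{N\ge N_1}N^{2s-2}\mathcal H_N(0)+C_T\bigl(N_1^{-\gamma/2+\varepsilon}+N_1^{2s-2}\bigr).
\end{equation}
By \eqref{G:1}, the right side tends to $0$ as $N_1\to\infty$, uniformly over any
set of data which is precompact for $\norm{\cdot}_{(s)}$.

\subsection{Return to Lorenz gauge}
Let $m>0$, and take data in $\mathcal D^s$ of norm at most $R$ which lie in every
$H^k$. By the main theorem of \cite{ST}, and the persistence of regularity stated
after it, there is a global Lorenz gauge solution $(\phi,A)$ with \eqref{M:2} such
that $\phi,\partial_t\phi,\bE,\bB$ are continuous in every $H^k$. The equation
$\square A=-J$ is linear in $A$, so $\phi$ and $\partial A$ are smooth in $t$ with
values in every $H^k$. We claim that
\begin{equation}\label{G:5}
  \sup_{|t|\le T}\norm{(\phi,A)}_t\le C(R,T).
\end{equation}

Let $\chi(t)=\int_0^t(A_0-\Delta^{-1}\rho)\,dt'$. The curl-free part of
$\bE=\nabla A_0-\partial_t\bA$ is $\nabla\Delta^{-1}\rho$, and
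$\nabla\cdot\bA(0)=0$. Hence $\nabla\chi=(1-\bP)\bA$, and
$(e^{-i\chi}\phi,A-\partial\chi)$ is a regular solution in Coulomb gauge. Its
components are
\[
  \bu=(\bP\bA,\bP\bE,e^{-i\chi}\phi,e^{-i\chi}D_0\phi),
\]
and $\norm{\bu(0)}_{(s)}\lesssim R$. By Theorem \ref{M:Apr}, $\norm{\bu(t)}_{(s)}$
and $\norm{\bE(t)}_{H^{s-1}}$ are at most some $R'=R'(R,T)$ for $|t|\le T$.

Given $t_0\in[-T,T]$, solve $\square\chi'=0$ with $\chi'(t_0)=\chi(t_0)$ and
$\partial_t\chi'(t_0)=A_0(t_0)$. Then
$(\phi',A')=(e^{-i\chi'}\phi,A-\partial\chi')$ is again in Lorenz gauge. At time
$t_0$ it satisfies
\[
  (\phi',\partial_t\phi')=e^{-i\chi}(\phi,D_0\phi),\quad
  A_0'=\partial_tA_0'=0,\quad\bA'=\bP\bA,\quad\partial_t\bA'=-\bE .
\]
So $\norm{(\phi',A')}_{t_0}\lesssim R'$. Comparing with the zero solution in
Theorem \ref{M:Loc}, we get $\norm{\partial A'(t)}_{H^{r-1}}\le C(R')$ for
$|t-t_0|\le\tau(R')$. But $A-A'$ is a free wave, so
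$\norm{\partial(A-A')}_{H^{r-1}}$ is conserved, and
\[
  \norm{\partial A(t)}_{H^{r-1}}\le\norm{\partial A(t_0)}_{H^{r-1}}+2C(R').
\]
After $O(1+T/\tau)$ steps we have the bound for $\partial A$ in \eqref{G:5}.

Since $r>1/2$, both $A_0$ and $\nabla\chi$ are now bounded in $L^3+L^\infty$.
Multiplication by such a function maps $H^1$ to $L^2$. By duality and
interpolation, multiplication by $A_0$ maps $H^s$ to $H^{s-1}$, and multiplication
by $e^{i\chi}$ is bounded on $H^a$ for $|a|\le1$. As
$\partial_t\phi=D_0\phi+iA_0\phi$, the bound for $\bu$ gives the rest of
\eqref{G:5}.

\section{Rough data and uniqueness}\label{U}

Given data in $\mathcal D^s$, apply $S_N$ to $\phi^0$, $\phi^1$, $\bB^0$ and
$\bP\bE^0$, and define the curl-free part of the electric field by the constraint.
The new data lie in every $H^k$, and by \eqref{M:1} they converge in
$\mathcal D^s$ to the given ones as $N\to\infty$.

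Fix $T$. The corresponding solutions obey \eqref{G:5} uniformly in $N$. So Theorem
\ref{M:Loc}, applied on finitely many overlapping intervals, shows that they form
a Cauchy sequence in $\mathcal X([-T,T])$. The nonlinear terms converge as
distributions, because $r+s>1$ and $r,s>1/2$. Hence the limit solves \eqref{A:1}
in Lorenz gauge and satisfies \eqref{M:2} and \eqref{G:5}. The fields $\bE,\bB$
converge in $C([-T,T];H^{r-1})$, and by \eqref{G:4} their high frequencies are
uniformly small in $H^{s-1}$. So they converge in $C([-T,T];H^{s-1})$, and
\eqref{M:3} and \eqref{G:4} pass to the limit.

The same argument, applied to any convergent sequence in $\mathcal D^s$, proves
continuous dependence. Finally, two solutions in $\mathcal X(I)$ with the same
data have bounded norms $\norm{\cdot}_t$ on the compact interval $I$, so they
coincide by repeated use of Theorem \ref{M:Loc}. This completes the proof of
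Theorem \ref{M:Thm}.

\end{document}
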